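\documentclass[12pt,oneside]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\def\e{{\rm e}}
\def\d{{\rm d}}
\def\eps{\varepsilon}
\def\R{\mathbb{R}}
\def\A{{\mathcal A}}
\def\AA{{\mathbb A}}
\def\B{{\mathcal B}}
\def\E{{\mathcal E}}
\def\N{{\mathcal N}}
\def\pt{\partial_t}
\def\ptt{\partial_{tt}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\title[Sharp bounds for the oscillon equation]{Sharp regularity and dimension bounds for the 3-dimensional oscillon equation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass{Primary: 37L30, 35B41; Secondary: 35L71.}
\keywords{Oscillon equation, pullback attractor, Strichartz estimates, fractal dimension.}

\begin{document}

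\begin{abstract}
We study the Dirichlet problem for the oscillon equation
$$\ptt u+\omega(t)\pt u-\mu(t)\Delta u+V'(u)=0$$
in a smooth bounded domain of $\R^3$, with a potential of growth $q$. For $q\le4$, Di Plinio, Duane and Temam constructed a pullback attractor, and proved that it is regular and finite-dimensional under two further hypotheses on $\mu$. We show that its sections are bounded in $H^2\times H^1$ without either hypothesis.

For all $q<6$ we construct the attractor under the optimal bound on the growth rate of $\mu$. When $\mu$ does not decrease too fast, we obtain the sharp Sobolev exponent of the sections and a dimension bound of the sharp order $\mu^{-3/2}$. If $V''(0)<0$ and $\mu$ vanishes at $-\infty$, the dimension is infinite.
\end{abstract}

\maketitle

\section{Introduction}
This article concerns the equation
\begin{equation}\label{intro}
\ptt u+\omega(t)\pt u-\mu(t)\Delta u+V'(u)=0,\qquad u|_{\partial\Omega}=0,
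\end{equation}
in a smooth bounded domain $\Omega\subset\R^3$, where $V(y)$ grows like $|y|^q$. It models a scalar field in a universe whose scale varies in time. Its pullback dynamics were studied by Di Plinio, Duane and Temam, first in dimension one \cite{DDT1} and then in dimension three \cite{DDT}.

Let $W$ be the limit of the damping at $-\infty$, and let $\alpha$ be the largest exponential growth rate of the speed $\sqrt\mu$ in the remote past. The attractor is constructed in \cite{DDT} for $q\le4$, under a hypothesis which forces $\alpha\le W/16$. Its regularity and finite dimension are proved there under two more hypotheses. The first provides a dissipation integral, and excludes every nonconstant periodic $\mu$. The second keeps $\mu$ away from zero in the past.

We show that the first hypothesis is unnecessary. The second is unnecessary for the regularity of each section, but cannot be dropped from the theorem on dimension. Once it is removed, the regularity depends on the ratio $\alpha/W$. For example, let $V'(y)=y^3-y$, $\omega\equiv W$ and $\mu(t)=\e^{2at}$. Our results give the following picture:
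\begin{itemize}
\item[$\cdot$] the attractor exists if and only if $a<W$;
\item[$\cdot$] all its sections are bounded in $H^2\times H^1$ if $a<W/3$, and this fails if $a>W/3$;
\item[$\cdot$] its sections have finite dimension if and only if $a\le0$.
\end{itemize}

The framework of \cite{DDT1} was developed further in \cite{CPT,LY}, and fractional versions of \eqref{intro} appear in \cite{BFN}. For constant speed, the Strichartz estimates of \cite{BLP,BSS} have led to attractors beyond $q=4$. The autonomous case with $q\le6$ is treated in \cite{KSZ}, and nonautonomous problems in \cite{BK,SZ}. Closest to our setting is the work of Chang, Li, Sun and Zelik \cite{CLSZ}. They obtain smooth attractors with finite-dimensional sections for $q<6$ and time-dependent damping, and exhibit a model system with an infinite-dimensional random attractor. Thus the use of Strichartz estimates to reach $q<6$ is known. What is new here, to our knowledge, is the treatment of a degenerating speed, together with the sharp thresholds.

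We borrow several other ideas. Frequency-dependent subdivisions of time come from \cite{BC,Ta}. Uniformly local energy bounds, and entropy bounds proportional to volume, come from the theory in unbounded domains \cite{Fe,CE,MSSZ}. Our covering argument is of the quasi-stability type \cite{CL}, and lower bounds through unstable manifolds are classical \cite{BV}. For the dependence of the dimension on a small constant damping, see \cite{IKZ}.

Section 2 recalls the abstract notions, and Section 3 sets out the hypotheses. The results are stated in Section 4. Theorems \ref{th:wp} and \ref{th:ex} concern the process and its attractor, Theorem \ref{th:reg} the regularity, and Theorem \ref{th:dim} the dimension. Theorem \ref{th:sharp} shows that the regularity exponent is sharp. The five theorems are proved in Sections 5 to 9. The central estimate is Lemma \ref{lem:key}, which controls the nonlinearity by an explicit power of the energy, measured on the length scale $\sqrt\mu$.

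\section{Attractors in time-dependent spaces}
We use the terminology of \cite{DDT1,DDT}. Let $X_t$, $t\in\R$, be Banach spaces.

\subsection*{Processes and absorbers}
A \emph{process} consists of continuous maps $S(t,s):X_s\to X_t$, $s\le t$, with $S(s,s)={\rm Id}$ and $S(t,r)S(r,s)=S(t,s)$. A family of sets $\B(t)\subset X_t$ is \emph{pullback-bounded} if $\sup_{s\le t}\sup_{z\in\B(s)}\|z\|_{X_s}<\infty$ for each $t$. A pullback-bounded family $\AA$ is an \emph{absorber} if, for each pullback-bounded $\B$ and each $t$, one has $S(t,s)\B(s)\subset\AA(t)$ for all sufficiently negative $s$.

\subsection*{Global attractor}
A \emph{global attractor} is a family of compact sets $\A(t)\subset X_t$ such that $S(t,s)\A(s)=\A(t)$ and
$$\lim_{s\to-\infty}\ \sup_{z\in\B(s)}{\rm dist}_{X_t}(S(t,s)z,\A(t))=0$$
for every $t$ and every pullback-bounded $\B$.

\begin{theorem}[{\cite[Theorem 2.1 and Corollary 2.1]{DDT}}]\label{th:abs}
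Let $\AA$ be an absorber. Suppose that, for each $t$, the Kuratowski measure of noncompactness of $S(t,s)\AA(s)$ tends to zero as $s\to-\infty$. Then there is exactly one pullback-bounded global attractor $\A$, and $\A(t)\subset\AA(t)$.
\end{theorem}

By invariance and attraction, $\A(t)$ is then the set of values at time $t$ of the pullback-bounded complete trajectories.

\section{The 3D oscillon equation with a degenerating speed}
\subsection*{Notation}
The norm of $L^2(\Omega)$ is $\|\cdot\|$. Let $A$ be $-\Delta$ with Dirichlet conditions, with eigenvalues $\lambda_1\le\lambda_2\le\cdots$ and orthonormal eigenfunctions $e_j$. We set $H^\sigma={\rm dom}(A^{\sigma/2})$ and $\|u\|_\sigma=\|A^{\sigma/2}u\|$. Functions of $A$ act on pairs componentwise. We write $L^aL^b$ for $L^a(I;L^b(\Omega))$ when the interval $I$ is clear. The letter $C$ denotes positive constants.

\subsection{The problem and the nonlinearity}
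We write \eqref{intro} as
\begin{equation}\label{P}\tag{P}
\ptt u+\omega(t)\pt u+\mu(t)Au+\varphi(u)=0,
\end{equation}
where $\varphi=V'\in C^2(\R)$, $V(0)=\varphi(0)=0$, and
\begin{equation}\label{H}\tag{H}
a_0|y|^{q-2}-a_1\le\varphi'(y)\le a_2|y|^{q-2}+a_3,\qquad 2<q<6,
\end{equation}
with $a_0,a_2>0$ and $a_1,a_3\ge0$. For $q\le4$ these are the hypotheses (H0)--(H1) of \cite{DDT}. We do not need the splitting hypothesis (H2) of that paper. The case $q=2$ is covered by Remark \ref{rem:q2}.

\subsection{The time-dependent terms}
As in \cite{DDT}, $\omega$ is positive, bounded, differentiable and nonincreasing, and $W=\sup\omega$. The function $\mu$ is positive and locally absolutely continuous. Put
$$c=\sqrt\mu,\qquad \ell=\min\{1,c\},$$
$$\alpha=\operatorname*{ess\,lim\,sup}_{t\to-\infty}\frac{(c')_+(t)}{c(t)},\qquad
\kappa=\limsup_{t\to-\infty}\frac{\log(1/\ell(t))}{|t|}.$$
Then $0\le\kappa\le\alpha$. Our main assumption limits the growth of the speed:
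\begin{equation}\label{G}\tag{G}
\alpha<W.
\end{equation}
Some exponents improve if its decrease is limited too. The relevant condition is that, for some $K\ge1$ and $0\le\beta<(W-\alpha)/6$,
\begin{equation}\label{D}\tag{D}
\ell(s)\le K\e^{\beta(t-s)}\ell(t)\qquad\text{for all sufficiently negative } s\le t.
\end{equation}

\begin{remark}\label{rem:hyp}
Hypothesis (M1) of \cite{DDT} implies $\alpha\le W/16$. The two further hypotheses of that paper are
\begin{itemize}
\item[(M2)] $\int_s^t(\mu')_+/\mu\le C(1+(t-s)^\theta)$ for all $s\le t$, with $\theta<1$;
\item[(M3)] $\inf_{s\le t}\mu(s)>0$ for all $t$.
\end{itemize}
Assume \eqref{G}. Then (M3) implies $\kappa=0$, and also \eqref{D} with $\beta=0$. Condition \eqref{D} holds as well if, near $-\infty$, $\mu$ is monotone or satisfies $|c'|\le ac$ with $a<W/7$.
\end{remark}

\subsection{The functional setting}
Let $X^\sigma=H^{1+\sigma}\times H^\sigma$ and $X=X^0$. The space $X_t$ is $X$ with the norm $c(t)\|u\|_1+\|u\|_{L^q}+\|v\|$. For $z=(u,v)$ we mostly use
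$$[z]_t^2=\mu(t)\|u\|_1^2+\|u\|^2+\|v\|^2,\qquad \E_t(z)=[z]_t^2+\|u\|_{L^q}^q.$$
For fixed $t$, the Hilbert norm $[\cdot]_t$ is equivalent to the norms of $X_t$ and $X$. A family $\B$ is pullback-bounded exactly when $\E_s$ is bounded on $\B(s)$, uniformly on each half-line $s\le t$.

A \emph{solution} of \eqref{P} is a weak solution such that $z=(u,\pt u)$ is continuous in $X$ and $u\in L^4_{\rm loc}L^{12}$. For $q\le4$ weak solutions are unique, so the process constructed below is that of \cite{DDT}.

\section{Main results}
Conditions \eqref{G} and \eqref{D} are assumed only where stated. The other hypotheses of Section 3 are always in force.

\subsection{Well-posedness and dissipativity}
\begin{theorem}\label{th:wp}
Problem \eqref{P} generates a process $S(t,s):X_s\to X_t$, and each $S(t,s)$ is bi-Lipschitz on bounded sets. Under \eqref{G}, the process has an absorber.
\end{theorem}

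\subsection{Existence of the global attractor}
\begin{theorem}\label{th:ex}
Under \eqref{G}, the process has a unique pullback-bounded global attractor $\A$. In the other direction, if a global attractor exists, then
\begin{equation}\label{nec}
\lim_{s\to-\infty}c(s)\exp\Big(\int_s^0\omega\Big)=\infty.
\end{equation}
In particular, for $\mu(t)=\e^{2at}$, a global attractor exists if and only if $a<W$.
\end{theorem}

\subsection{Regularity of the global attractor}
Define
\begin{equation}\label{exps}
p=\frac{5q-6}{6-q},\quad P=6p\quad\text{in general};\qquad p=1,\quad P=3\quad\text{if \eqref{D} holds}.
\end{equation}

\begin{theorem}\label{th:reg}
Assume \eqref{G}. If $0<\sigma\le1$ and
\begin{equation}\label{thr}
2\sigma p\kappa<W-\alpha,
\end{equation}
then $\A(t)$ is bounded in $X^\sigma$, locally uniformly in $t$. If {\rm(M3)} holds, then $[A^{1/2}z]_s$ is bounded uniformly for $z\in\A(s)$ and $s\le t$, for each $t$.
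\end{theorem}

The last assertion is the conclusion of \cite[Theorem 4.3]{DDT}, now without (M2) and for all $q<6$ and $\alpha<W$. Since $\kappa\le\alpha$, and $p\le7$ for $q\le4$, we also obtain the following.

\begin{corollary}\label{cor:reg}
Every section $\A(t)$ is bounded in $H^2\times H^1$ in each of these cases:
\begin{itemize}
\item[(i)] $q\le4$ and $\alpha<W/15$;
\item[(ii)] $\alpha<W/3$ and \eqref{D} holds;
\item[(iii)] $\alpha<W$ and $\kappa=0$.
\end{itemize}
By {\rm(i)}, the hypotheses of the existence theorem \cite[Theorem 4.2]{DDT} already imply this regularity.
\end{corollary}

Without (M3), the bound need not be uniform as $t\to-\infty$; see Remark \ref{rem:unif}.

\subsection{Dimension of the global attractor}
The fractal dimension of a compact subset of $X$ is $\limsup_{\eps\to0}\log n(\eps)/\log(1/\eps)$, where $n(\eps)$ is the least number of $\eps$-balls covering it. By Theorem \ref{th:wp} all sections of $\A$ have the same fractal dimension, which we denote by $\dim\A$.

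\begin{theorem}\label{th:dim}
Assume \eqref{G}. Then
\begin{equation}\label{upper}
\dim\A\le C\limsup_{\tau\to\infty}\frac1\tau\int_{-\tau}^0\ell(t)^{-P}\,\d t,
\end{equation}
where $C$ depends only on $\Omega,\varphi,W,\alpha$, and on $K,\beta$ when \eqref{D} is used.

If $\varphi'(0)=-m^2<0$ and $2\lambda_n\limsup_{t\to-\infty}\mu(t)<m^2$, then every section contains a bi-Lipschitz copy of an $n$-dimensional ball.
\end{theorem}

Thus \eqref{G} and (M3) suffice for finite dimension. If $\mu$ has a positive limit at $-\infty$, then \eqref{D} holds with $K=2$ and $\beta=0$. Weyl's law $\lambda_n\asymp n^{2/3}$ therefore gives matching bounds.

\begin{corollary}
Assume \eqref{G} and $\varphi'(0)<0$, and let $\mu(t)\to\mu_-\in[0,\infty]$ as $t\to-\infty$. Then $\dim\A<\infty$ if and only if $\mu_->0$. For small $\mu_->0$,
$$C^{-1}\mu_-^{-3/2}\le\dim\A\le C\mu_-^{-3/2},\qquad C=C(\Omega,\varphi,W,\alpha).$$
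\end{corollary}

\subsection{Optimality of the regularity}
Let $\omega\equiv W$ and $\mu(t)=\e^{2\alpha t}$, with $0<\alpha<W$. Then \eqref{D} holds and $\kappa=\alpha$, so \eqref{thr} becomes
$$\sigma<\sigma_*:=\frac{W-\alpha}{2\alpha}.$$

\begin{theorem}\label{th:sharp}
For these coefficients, suppose that $\varphi'(0)<0$, and let $t$ be sufficiently negative. If $\sigma_*<\sigma\le1$, then $\A(t)$ is not a bounded subset of $X^\sigma$. If $\sigma_*\le1$ and $\varphi$ is linear near zero, then $\A(t)\not\subset X^{\sigma_*}$.
\end{theorem}

\begin{remark}
The strict inequality $\alpha<W/3$ in Corollary \ref{cor:reg}(ii) is therefore optimal. We do not claim that the exponents in \eqref{exps} are optimal when \eqref{D} fails. In particular, for $q=4$ the best constant in Corollary \ref{cor:reg}(i) lies between $1/15$ and $1/3$, and we have not determined it. The endpoint $q=6$ is not treated.
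\end{remark}

\section{Proof of Theorem \ref{th:wp}}
Given $T\ge1$, call an interval $I=[s,t]$ \emph{admissible} if
$$t-s\le T,\qquad \int_I\frac{(c')_+}{c}\le WT,$$
and write $h=\min_I\ell$. Subintervals of an admissible interval are admissible, and every compact interval is admissible for some $T$. Constants in estimates on $I$ may depend on $T$, but not on $I$ or $h$.

We use the following case of \cite[Theorem 1.1]{BSS}:
\begin{equation}\label{bss}
\|\e^{i\tau A^{1/2}}A^{-1/2}f\|_{L^4_\tau(0,1;L^{12})}\le C\|f\|.
\end{equation}
The next lemma transfers it to a variable speed, which may be large and may decrease arbitrarily fast.

\begin{lemma}\label{lem:str}
Let $v$ be a finite energy solution of $\ptt v+\omega\pt v+\mu Av=f$ on an admissible interval $I$. Then
$$\|v\|_{L^4L^{12}}\le Ch^{-5/4}\Big(\sup_{r\in I}[(v,\pt v)(r)]_r+\|f\|_{L^1L^2}\Big).$$
\end{lemma}
\begin{proof}
Denote the quantity in parentheses by $Y$. The function $Z=\pt v+icA^{1/2}v$ satisfies
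$$\pt Z=icA^{1/2}Z+F,\qquad F=f-\omega\pt v+ic'A^{1/2}v.$$
Starting from the right endpoint, divide $I$ into finitely many intervals $I_0,I_1,\dots$ with $\int_{I_j}|c'|/c=1$, except that the last integral may be smaller. Then $\|F\|_{L^1(I_j;L^2)}\le CY$. For $r\in I_j$,
$$\log\frac{c(r)}{c(t)}=\int_r^t\frac{|c'|-2(c')_+}{c}\ge j-2WT.$$
Hence $c_j=\min_{I_j}c\ge h\e^{j-2WT}$. Also $c\le\e c_j$ on $I_j$.

Put $\tau(r)=\int_s^rc$. Changing variables and applying \eqref{bss} on unit intervals, we find for $f_0\in L^2$ that
$$\int_{I_j}\|\e^{i\tau(r)A^{1/2}}A^{-1/2}f_0\|_{L^{12}}^4\,\d r\le \frac{C(1+c_jT)}{c_j}\|f_0\|^4\le\frac Ch\|f_0\|^4.$$
Duhamel's formula and Minkowski's inequality give $\|A^{-1/2}Z\|_{L^4(I_j;L^{12})}\le Ch^{-1/4}Y$. Since $v=c^{-1}{\rm Im}\,A^{-1/2}Z$ and $\sum c_j^{-1}\le C/h$, the lemma follows.
\end{proof}

\subsection*{Well-posedness}
Set $\vartheta=(q-2)/4\in(0,1)$. H\"older's inequality gives
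\begin{equation}\label{hold}
\big\||w|^{q-2}v\big\|\le\|w\|_{L^{12}}^{4\vartheta}\|v\|^{1-\vartheta}\|v\|_{L^6}^{\vartheta}.
\end{equation}
Consequently, if $|I|\le1$,
$$\|\varphi(u^1)-\varphi(u^2)\|_{L^1L^2}\le C|I|^{1-\vartheta}\Big(1+\sum_{i=1,2}\|u^i\|_{L^4L^{12}}^{4\vartheta}\Big)\|u^1-u^2\|_{L^\infty H^1}.$$
By the linear energy estimate and Lemma \ref{lem:str}, the contraction principle yields a local solution. Its time of existence and its $L^4L^{12}$ norm are controlled uniformly for bounded data and bounded initial times.

Since $\varphi(u)\in L^1L^2$, the energy identity and its weighted versions are valid, by approximation of the linear equation with this right-hand side. The functional
$$\mu\|u\|_1^2+\|\pt u\|^2+(a_1+1)\|u\|^2+2\int_\Omega V(u)$$
is comparable to $\E_t(z)$, and its derivative is at most $C(1+(c')_+/c)\E_t(z)$. Hence
\begin{equation}\label{grow}
\E_t(z(t))\le C\E_s(z(s))\qquad\text{if $[s,t]$ is admissible},
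\end{equation}
and solutions are global. If $y$ is the difference of two solutions, then \eqref{hold} gives, on a fixed compact interval,
$$\Big|\frac{\d}{\d t}[y]_t^2\Big|\le C\big(1+|\mu'|+\|u^1\|_{L^{12}}^4+\|u^2\|_{L^{12}}^4\big)[y]_t^2.$$
This proves uniqueness and the bi-Lipschitz property.

The same upper bound holds for the energy of $y$ in the sections of a truncated backward light cone, by the Sobolev inequality on balls. We obtain \emph{finite speed of propagation}: solutions whose data at time $s$ agree on $\Omega\cap B(x_0,d+\int_s^tc)$ agree at time $t$ on $\Omega\cap B(x_0,d)$. Only the equation inside the cone is used.

\subsection*{Dissipativity}
Assume \eqref{G}. Fix $0<\gamma<(W-\alpha)/2$, with $\gamma>3\beta$ if \eqref{D} is assumed. Set $k=(W+\alpha)/2>\gamma$, and fix $\gamma_1\in(2\gamma,W-\alpha)$. After moving the origin of time, we may assume that
\begin{equation}\label{norm}
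\mu'\le(2k-\gamma_1)\mu,\qquad 2(\omega-k)\ge\gamma_1\qquad\text{for a.e. }t\le0,
\end{equation}
and that \eqref{D}, if assumed, holds for all $s\le t\le0$. We keep this normalization whenever \eqref{G} is in force. Every interval of length at most $T$ in $(-\infty,0]$ is then admissible.

For $L\ge1$, let $U(t,s)$ be the linear process generated by
$$\ptt v+\omega\pt v+\mu Av+Lv=0.$$
It commutes with functions of $A$. As in \eqref{grow}, $[U(t,s)z]_t\le C[z]_s$ on admissible intervals. Under \eqref{G} we fix $L$ by the next lemma, and otherwise we take $L=1$.

\begin{lemma}\label{lem:dis}
For a suitable $L$ and all $s\le t\le0$,
\begin{align}
[U(t,s)z]_t&\le C_0\e^{-\gamma(t-s)}[z]_s,\label{lin}\\
\E_t(S(t,s)z)&\le C\e^{-\gamma(t-s)}\E_s(z)+C.\label{dis}
\end{align}
Under \eqref{D}, every pullback-bounded complete trajectory satisfies
\begin{equation}\label{loc}
\int_{\Omega\cap B(x_0,\ell(t))}\big(\mu|\nabla u|^2+|\pt u|^2+u^2+|u|^q\big)\,\d x\le C\ell(t)^3
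\end{equation}
for all $t\le0$ and $x_0\in\R^3$.
\end{lemma}
\begin{proof}
Define an energy density and a flux by
\begin{align*}
\Lambda&=\mu|\nabla u|^2+(\pt u+ku)^2+k(\omega-k)u^2+2V(u),\\
\mathbf j&=2\mu(\pt u+ku)\nabla u.
\end{align*}
The equation gives
\begin{equation}\label{id}
\pt\Lambda-{\rm div}\,\mathbf j=(\mu'-2k\mu)|\nabla u|^2-2(\omega-k)|\pt u|^2+k\omega'u^2-2ku\varphi(u).
\end{equation}
By \eqref{norm}, the right-hand side is at most $-\gamma_1(\mu|\nabla u|^2+|\pt u|^2)-2ku\varphi(u)$. By Young's inequality,
$$2\gamma\Lambda\le\gamma_1(\mu|\nabla u|^2+|\pt u|^2)+C_1u^2+4\gamma V(u),$$
with $C_1$ independent of $V$.

First take $\varphi(y)=Ly$, with $2(k-\gamma)L\ge C_1$. Then $\frac{\d}{\d t}\int\Lambda+2\gamma\int\Lambda\le0$, which gives \eqref{lin}.

For the nonlinear equation, $V$ is bounded below and
$$y\varphi(y)-V(y)=\int_0^yr\varphi'(r)\,\d r\ge\frac{a_0}q|y|^q-\frac{a_1}2y^2.$$
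As $q>2$ and $\gamma<k$, we have $C_1y^2+2\gamma V(y)\le2ky\varphi(y)+C$. The density $\tilde\Lambda=\Lambda+1-2\inf V$ is comparable to $1+\mu|\nabla u|^2+|\pt u|^2+|u|^q$, and
\begin{equation}\label{dens}
\pt\tilde\Lambda+\gamma\tilde\Lambda\le{\rm div}\,\mathbf j+C,\qquad |\mathbf j|\le c\tilde\Lambda.
\end{equation}
Integration over $\Omega$ proves \eqref{dis}.

Now fix $t\le0$. Let $\psi_0$ be Lipschitz and nonincreasing, equal to $1$ on $(-\infty,\ell(t)]$ and to $0$ on $[2\ell(t),\infty)$. The weight $\psi(x,r)=\psi_0(|x-x_0|-\int_r^tc)$ satisfies $\partial_r\psi+c|\nabla\psi|=0$. Thus \eqref{dens} yields
$$\frac{\d}{\d r}\int_\Omega\psi\tilde\Lambda+\gamma\int_\Omega\psi\tilde\Lambda\le C\min\Big\{1,\,2\ell(t)+\int_r^tc\Big\}^3.$$
The minimum is at most $(2+t-r)K\e^{\beta(t-r)}\ell(t)$. This is clear if $K\e^{\beta(t-r)}\ell(t)\ge1$. Otherwise \eqref{D} gives $c=\ell\le K\e^{\beta(t-r)}\ell(t)$ on $[r,t]$. We multiply by $\e^{-\gamma(t-r)}$ and integrate over $(-\infty,t]$. Since $3\beta<\gamma$, we obtain \eqref{loc}.
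\end{proof}

For $R_0$ large, set $\AA(t)=\{\E_t\le R_0\}$ when $t\le0$, and $\AA(t)=S(t,0)\AA(0)$ when $t>0$. By \eqref{dis} and \eqref{grow} this is an absorber. Theorem \ref{th:wp} is proved.

\begin{remark}\label{rem:q2}
The case $q=2$ is allowed in \cite{DDT} when $a_0>a_1$. Then $y\varphi(y)\asymp V(y)\asymp y^2$, and \eqref{id} gives exponential decay of $\int\Lambda$ for $t\le0$. Under \eqref{G} the attractor is therefore $\{0\}$.
\end{remark}

\section{Proof of Theorem \ref{th:ex}}
For $N>0$ let
$$G_N=\e^{-A/N^2},\qquad M_N=\min\{1,A^{1/2}/N\}.$$
The Dirichlet heat kernel is dominated by the Gaussian kernel. Hence $G_N$ is a contraction on each $L^a$, and $\|G_N\|_{L^a\to L^\infty}\le CN^{3/a}$.

Put $g(y)=Ly-\varphi(y)$. For $f=\varphi$ or $f=g$ we have
\begin{equation}\label{split}
\begin{split}
\|M_Nf(u)\|&\le\|f(u)-f(G_Nu)\|+N^{-1}\|\nabla f(G_Nu)\|\\
&\le C\big\|(1+|u|^{q-2}+|G_Nu|^{q-2})v_N\big\|,
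\end{split}
\end{equation}
where $v_N=|u-G_Nu|+N^{-1}|\nabla G_Nu|$. Both $1-\e^{-x^2}$ and $x\e^{-x^2}$ are at most $\min\{1,x\}$ for $x\ge0$. So, at any time $r$ with $c(r)\ge h$, the Sobolev inequality and elliptic regularity give
\begin{equation}\label{vN}
\|v_N\|\le\frac{C[z]_r}{hN},\qquad h\|v_N\|_{L^6}\le C[M_Nz]_r\le C[z]_r.
\end{equation}
Finally, set
$$b_0=\frac{2\vartheta}{1-\vartheta},\qquad\text{so that}\qquad 1+3b_0=\frac{5q-6}{6-q}.$$

\begin{lemma}\label{lem:key}
Let $\rho\ge1$, and let $u$ solve \eqref{P} on an admissible interval $I$, with
\begin{equation}\label{rho}
\sup_{r\in I}[z(r)]_r\le R:=\rho^{1/2}h^{3/2}.
\end{equation}
Let $w=u$, or $w=G_Nu$ for some $N>0$. Then, for all $b>b_0$, $\eps>0$ and $v\in L^\infty L^6$,
\begin{equation}\label{key}
\big\|(1+|w|^{q-2})v\big\|_{L^1L^2}\le\eps h\|v\|_{L^\infty L^6}+C_{\eps,b}\,\rho^b\|v\|_{L^\infty L^2}.
\end{equation}
\end{lemma}
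\begin{proof}
For $j\ge0$ put
$$n_j=2^{j/2},\qquad N_j=n_j/h,\qquad F_j=\|M_{N_j}\varphi(u)\|_{L^1L^2}.$$
By dominated convergence, $F_j\to0$. Let $J$ be the least index with $F_J\le R$. We first estimate $u$ in terms of $J$, and then use the minimality of $J$.

If $j\le J$, then $M_{N_j}\le(n_J/n_j)M_{N_J}$, and so
$$\|(1-G_{N_j})\varphi(u)\|_{L^1L^2}\le F_j\le Rn_J/n_j.$$
Divide $I$ into at most $2n_J/n_j$ intervals, on each of which the norm on the left is at most $R$. Apply Lemma \ref{lem:str} to $(1-G_{N_j})u$ on each interval and add the fourth powers. This gives
\begin{equation}\label{high}
\|(1-G_{N_j})u\|_{L^4L^{12}}\le CRh^{-5/4}(n_J/n_j)^{1/4}.
\end{equation}
Since $G_{N_{j-1}}=G_{N_j}^2$, we can write
$$u_\flat:=G_{N_J}u=G_{N_0}u+\sum_{j=1}^JG_{N_j}(1-G_{N_j})u.$$
The first term is bounded in $L^\infty$ by $Ch^{-3/2}\|u\|\le C\rho^{1/2}$. For the others we use \eqref{high} and $\|G_{N_j}\|_{L^{12}\to L^\infty}\le CN_j^{1/4}$. With $u_\sharp=u-u_\flat$, we obtain
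$$\|u_\flat\|_{L^4L^\infty}\le C\rho^{1/2}(1+J)n_J^{1/4},\qquad \|u_\sharp\|_{L^4L^{12}}\le C\rho^{1/2}h^{1/4}.$$
The same bounds hold for $G_Nu_\flat$ and $G_Nu_\sharp$. By \eqref{hold}, the left-hand side of \eqref{key} is therefore at most
\begin{equation}\label{pre}
C\rho^{2\vartheta}\Big((1+J)^4n_J^{\vartheta}\|v\|_{L^\infty L^2}+\|v\|_{L^\infty L^2}^{1-\vartheta}\big(h\|v\|_{L^\infty L^6}\big)^\vartheta\Big).
\end{equation}

Suppose that $J\ge1$. Insert \eqref{pre} and \eqref{vN} into \eqref{split}, with $N=N_{J-1}$. We find
$$R<F_{J-1}\le CR\rho^{2\vartheta}(1+J)^4n_J^{\vartheta-1}.$$
Hence $n_J^{1-\vartheta}\le C\rho^{2\vartheta}(1+J)^4$, and this also holds if $J=0$. It follows that $1+J\le C\log(2\rho)$, and then that $n_J\le C_\delta\rho^{b_0+\delta}$ for every $\delta>0$. Since $2\vartheta+\vartheta b_0=b_0$, the first term in \eqref{pre} is at most $C_b\rho^b\|v\|_{L^\infty L^2}$. By Young's inequality, the second is at most $\eps h\|v\|_{L^\infty L^6}+C_\eps\rho^{b_0}\|v\|_{L^\infty L^2}$.
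\end{proof}

We apply this to the nonlinear part of the process,
$$\N z=S(t,s)z-U(t,s)z=\int_s^tU(t,r)\big(0,g(u(r))\big)\,\d r.$$

\begin{lemma}\label{lem:step}
Let $I=[s,t]$ be admissible, and let $\rho\ge1$, $b>b_0$ and $\eps>0$. Let $\mathcal Z$ be a set of data at time $s$ whose solutions satisfy \eqref{rho} and vanish, throughout $I$, outside a common ball of volume at most $\rho h^3$. Then, for $z\in\mathcal Z$ and $N>0$,
\begin{equation}\label{tail}
[M_N\N z]_t\le\eps[M_Nz]_s+\frac{C\rho^bR}{hN}.
\end{equation}
Moreover, there is a map $\Phi:\mathcal Z\to\R^D$, with $D\le C\rho^{1+4b}$ and ${\rm Lip}\,\Phi\le\exp(C\rho^{2b})$ with respect to $[\cdot]_s$, such that
\begin{equation}\label{sq}
[\N z^1-\N z^2]_t\le\eps[z^1-z^2]_s+|\Phi z^1-\Phi z^2|,\qquad z^1,z^2\in\mathcal Z.
\end{equation}
The constants may depend on $\eps$ and $b$.
\end{lemma}
\begin{proof}
Let $\eps'\in(0,1/4)$ be small, and let $\Gamma=C_{\eps',b}\rho^b\ge1$ with a sufficiently large constant. By \eqref{split}, \eqref{vN} and Lemma \ref{lem:key},
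$$\Theta:=\sup_{r\in I}[M_N(z(r)-U(r,s)z)]_r\le\eps'\sup_{r\in I}[M_Nz(r)]_r+\frac{\Gamma R}{hN}.$$
The last supremum is at most $C[M_Nz]_s+\Theta$. Absorbing $\Theta$ gives \eqref{tail}.

Let $y=(v,\pt v)$ be the difference of two solutions with data in $\mathcal Z$. On any subinterval $I'\subset I$ with left endpoint $r_0$, Lemma \ref{lem:key} gives
\begin{equation}\label{diff}
\sup_{r\in I'}[y(r)-U(r,r_0)y(r_0)]_r\le\eps'\sup_{r\in I'}[y(r)]_r+\Gamma\sup_{I'}\|v\|.
\end{equation}
Also $\sup_{I'}\|v\|\le[y(r_0)]_{r_0}+|I'|\sup_{I'}[y]_r$. If $|I'|\le1/(4\Gamma)$, we deduce $\sup_{I'}[y]_r\le C\Gamma[y(r_0)]_{r_0}$. Iteration yields
\begin{equation}\label{lip}
Y:=\sup_{r\in I}[y(r)]_r\le\exp(C\Gamma^2)[y(s)]_s.
\end{equation}

Put $\delta=\eps'/\Gamma$, and choose a $\delta$-dense set of at most $C/\delta$ times $r_j\in I$. Extend functions by zero outside $\Omega$, and let $\Pi$ be the averaging operator over the cubes of a grid of mesh $\delta h$. Poincar\'e's inequality and the bound on $\pt v$ give
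$$\sup_I\|v\|\le C\delta Y+\max_j\|\Pi v(r_j)\|_{L^2(\R^3)}.$$
Define $\Phi z=2\Gamma(\Pi u(r_j))_j$. At most $C\rho\delta^{-3}$ cubes meet the common ball, so $\Phi$ takes values in a Euclidean space of dimension at most $C\rho\delta^{-4}$. Its Lipschitz bound follows from \eqref{lip}.

Let $\Theta'$ be the left-hand side of \eqref{diff} for $I'=I$. We have shown that
$$\Theta'\le C\eps'Y+\tfrac12|\Phi z^1-\Phi z^2|,\qquad Y\le C[y(s)]_s+\Theta',$$
with $C$ independent of $\eps'$. For small $\eps'$ this gives \eqref{sq}.
\end{proof}

\begin{proof}[Conclusion of the proof of Theorem \ref{th:ex}]
Fix $s<t$. Every bounded set $\mathcal Z$ satisfies the hypotheses of Lemma \ref{lem:step} for some $T$ and $\rho$. Letting $N\to\infty$ and then $\eps\to0$ in \eqref{tail}, we see that the spectral tails of $\N\mathcal Z$ tend to zero uniformly. Hence $\N\mathcal Z$ is relatively compact. Under \eqref{G}, estimate \eqref{lin} shows that $U(t,s)\AA(s)$ shrinks to zero as $s\to-\infty$. Theorem \ref{th:abs} now provides the attractor.

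Conversely, suppose that a global attractor exists, and fix $s<0$. The map $U(0,s)$ preserves the plane spanned by $(e_j,0)$ and $(0,e_j)$. By Liouville's formula, its determinant on this plane, in orthonormal coordinates for $[\cdot]_s$ and $[\cdot]_0$, is
$$d_j=\Big(\frac{1+\mu(0)\lambda_j}{1+\mu(s)\lambda_j}\Big)^{1/2}\exp\Big(-\int_s^0\omega\Big).$$
So the plane contains $z_j$ with $[z_j]_s=1$ and $[U(0,s)z_j]_0^2\ge d_j$. The embedding $H^1\subset L^q$ is compact, so $z_j\in\B(s):=\{\E_s\le2\}$ for large $j$. The sets $\N\B(s)$ and $\A(0)$ are relatively compact, so their projections on the $j$th plane shrink to zero. With distances measured in $[\cdot]_0$, we conclude that
$$\sup_{z\in\B(s)}{\rm dist}(S(0,s)z,\A(0))^2\ge\lim_{j\to\infty}d_j=\frac{c(0)}{c(s)}\exp\Big(-\int_s^0\omega\Big).$$
Since $\B$ is pullback-bounded, \eqref{nec} follows. For $c(s)=\e^{as}$ with $a\ge W$, \eqref{nec} fails because $\omega\le W$.
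\end{proof}

\section{Proof of Theorem \ref{th:reg}}
We first specialize Lemma \ref{lem:step} to the attractor. Under \eqref{D} we apply it on cells of size $h$, where \eqref{loc} allows us to take $\rho$ bounded.

\begin{proposition}\label{prop}
Assume \eqref{G}. Let $T\ge1$, $\eps>0$, $p'>p$, and $I=[s,t]\subset(-\infty,0]$ with $t-s=T$. Then
\begin{equation}\label{tail2}
[M_N\N z]_t\le\eps[M_Nz]_s+Ch^{-p'}N^{-1},\qquad z\in\A(s).
\end{equation}
Moreover, \eqref{sq} holds on $\A(s)$ for a map $\Phi:\A(s)\to\R^D$ with
\begin{equation}\label{ent}
D\log(2+{\rm Lip}\,\Phi)\le Ch^{-P}.
\end{equation}
The constants are independent of $I$ and $N$.
\end{proposition}
\begin{proof}
Since $\A(r)\subset\AA(r)$, Lemma \ref{lem:step} applies to $\mathcal Z=\A(s)$ with $\rho=Ch^{-3}$. It gives \eqref{tail2} and \eqref{ent} with the powers $h^{-1-3b}$ and $h^{-3-18b}$. When \eqref{D} is not assumed, $1+3b_0=p$ and $3+18b_0<6p$, so it suffices to take $b$ close to $b_0$.

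Assume \eqref{D}. Together with \eqref{norm}, it gives $\ell\le C_2h$ on $I$, with $C_2$ independent of $I$. If $C_2h\ge1$, the preceding bounds suffice. We may thus suppose that $h\le c\le C_2h$ on $I$.

Take a smooth partition of unity $\chi_i(x)=\chi(x/h-i)$, $i\in\mathbb Z^3$, with $\chi$ compactly supported. Take smooth compactly supported cutoffs $\zeta_i(x)=\zeta(x/h-i)$, equal to $1$ within distance $(C_2T+1)h$ of the support of $\chi_i$. We keep only the $O(h^{-3})$ indices for which this support meets $\Omega$. Finite speed of propagation, for both $S$ and $U$, gives
\begin{equation}\label{glue}
\N z=\sum_i\chi_i\,\N(\zeta_iz).
\end{equation}
For $z\in\A(s)$, estimate \eqref{loc} and $c|\nabla\zeta_i|\le C$ imply $\E_s(\zeta_iz)\le Ch^3$. By \eqref{grow} and finite speed of propagation, Lemma \ref{lem:step} applies to each set $\zeta_i\A(s)$ with $\rho\le C$. Let $\Phi_i$ be the resulting maps.

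Let $\mathcal L$ be either of the operators $z\mapsto(\zeta_iz)_i$ and $(z_i)_i\mapsto\sum\chi_iz_i$, where sequences carry the $\ell^2$ norm. Leibniz's rule, the bounded overlap of the supports and $c\le C_2h$ give, for $r\in I$,
$$[\mathcal Lz]_r\le C[z]_r,\qquad [A^{1/2}\mathcal Lz]_r\le C\big([A^{1/2}z]_r+h^{-1}[z]_r\big).$$
Apply the first bound to the spectral part of $z$ where $A^{1/2}>N$, and the second to the remaining part. This yields
\begin{equation}\label{comm}
[M_N\mathcal Lz]_r\le C\big([M_Nz]_r+(hN)^{-1}[z]_r\big).
\end{equation}
There are $O(h^{-3})$ cells, and on each of them $R^2+[\N(\zeta_iz)]_t^2\le Ch^3$. Therefore \eqref{glue}, \eqref{comm} and \eqref{tail} give
$$[M_N\N z]_t\le C\eps\Big(\sum_i[M_N\zeta_iz]_s^2\Big)^{1/2}+\frac{C_\eps}{hN}\le C\eps[M_Nz]_s+\frac{C_\eps}{hN}.$$
In the same way, \eqref{sq} holds with $C\eps$ in place of $\eps$ and with $\Phi z=C(\Phi_i(\zeta_iz))_i$. For this map, $D\le C_\eps h^{-3}$ and ${\rm Lip}\,\Phi\le C_\eps$. It remains to replace $\eps$ by $\eps/C$.
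\end{proof}

\begin{proof}[Conclusion of the proof of Theorem \ref{th:reg}]
By \eqref{thr}, we can choose $\gamma$ in Section 5, and then $\gamma'<\gamma$, $p'>p$ and $d>p'\kappa$, so that $\sigma d<\gamma'$. If $\sigma<1$, we increase $d$ if necessary so that $\gamma'<d<\gamma'/\sigma$. By the definition of $\kappa$,
$$\ell(r)^{-p'}\le C\e^{d|r|},\qquad r\le0.$$
Choose $T$ with $C_0\e^{-\gamma T}\le\eps:=\frac12\e^{-\gamma'T}$. For a trajectory on the attractor and $t\le0$, estimates \eqref{lin} and \eqref{tail2} give
$$[M_Nz(t)]_t\le\e^{-\gamma'T}[M_Nz(t-T)]_{t-T}+C\e^{d|t|}N^{-1}.$$
The energy is bounded in the past, so $n$ iterations yield
\begin{equation}\label{iter}
[M_Nz(t)]_t\le C\e^{-\gamma'nT}+\frac{C\e^{d|t|}}N\sum_{j=0}^{n-1}\e^{(d-\gamma')jT}.
\end{equation}

If $\sigma=1$, then $d<\gamma'$, and we let $n\to\infty$. Since $NM_N$ increases to $A^{1/2}$ as $N\to\infty$, we get $[A^{1/2}z(t)]_t\le C\e^{d|t|}$. Under (M3) the same argument works with $d=0$.

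If $\sigma<1$ and $N\ge1$, choose $n$ with $\e^{dnT}\asymp N$. Then \eqref{iter} gives $[M_Nz(t)]_t\le C\e^{d|t|}N^{-\gamma'/d}$. As $\gamma'/d>\sigma$, summation over dyadic spectral intervals gives the bound in $X^\sigma$.

For $t>0$, estimate \eqref{tail} on $[0,t]$ gives $[M_Nz(t)]_t\le C([M_Nz(0)]_0+N^{-1})$, locally uniformly in $t$. The conclusions therefore hold at all times.
\end{proof}

\section{Proof of Theorem \ref{th:dim}}
\subsection{The upper bound}
Choose $T\ge1$ with $C_0\e^{-\gamma T}\le1/8$, and apply Proposition \ref{prop} with $\eps=1/8$. On $\A(s)$ we obtain
$$[S(t,s)z^1-S(t,s)z^2]_t\le\tfrac14[z^1-z^2]_s+|\Phi z^1-\Phi z^2|.$$
The image under $\Phi$ of a set of diameter at most $d$ is covered by $(1+16\,{\rm Lip}\,\Phi)^D$ balls of radius $d/8$. By \eqref{ent}, the image of that set under $S(t,s)$ is a union of at most $\exp(Ch^{-P})$ sets of diameter at most $d/2$.

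Let $I_j=[-(j+1)T,-jT]$ and $h_j=\min_{I_j}\ell$. The diameter of $\A(-nT)$ in $[\cdot]_{-nT}$ is bounded independently of $n$. By invariance, $\A(0)$ is covered by $\exp(C\sum_{j<n}h_j^{-P})$ sets of diameter at most $C2^{-n}$. Thus
$$\dim\A\le C\limsup_{n\to\infty}\frac1n\sum_{j<n}h_j^{-P}.$$
If $j\ge1$ and $h_j=\ell(r)$ with $r\in I_j$, then $\ell\le\e^Wh_j$ on $[r,r+1]$ by \eqref{norm}. Hence $h_j^{-P}\le C\int_{I_j\cup I_{j-1}}\ell^{-P}$, and \eqref{upper} follows.

\subsection{The lower bound}\label{sec:low}
The linearization at zero need not have an exponential dichotomy. We therefore use only modes which grow at more than half the maximal rate.

Let $\bar\mu=\limsup_{t\to-\infty}\mu(t)$, take $m>0$, and let $\nu_0>0$ solve $\nu_0^2+W\nu_0=m^2$. We have
$$(\nu_0/2)^2+W\nu_0/2<m^2/2<m^2-\bar\mu\lambda_n.$$
So we can choose $\nu\in(\nu_0/2,\nu_0)$ with $\nu^2+W\nu<m^2-\bar\mu\lambda_n$, and then $\nu_1\in(\nu_0,2\nu)$. Moving the origin of time further back, we may assume for $t\le0$ that
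$$\nu^2+\omega\nu<m^2-\mu\lambda_n,\qquad \eta(t):=\nu_1^2+\omega(t)\nu_1-m^2\ge\eta(0)>0.$$

For $j\le n$, the interval $[\nu,m]$ is forward invariant for the Riccati equation
$$\varrho'=m^2-\mu\lambda_j-\omega\varrho-\varrho^2,\qquad t\le0.$$
Letting the initial time tend to $-\infty$, we find a solution $\varrho_j:(-\infty,0]\to[\nu,m]$. Then $y_j(t)=\exp\int_0^t\varrho_j$ satisfies
\begin{equation}\label{modes}
y_j''+\omega y_j'+(\mu\lambda_j-m^2)y_j=0,\qquad y_j(0)=1,\qquad |y_j|+|y_j'|\le C\e^{\nu t}.
\end{equation}

Let $U_0$ be the process of $\ptt v+\omega\pt v+\mu Av-m^2v=0$. The function $w=\e^{-\nu_1t}v$ solves
$$\ptt w+(\omega+2\nu_1)\pt w+\mu Aw+\eta w=0.$$
Since $\eta$ is positive and nonincreasing, the computation \eqref{id} shows that
$$\mu\|w\|_1^2+\|\pt w+kw\|^2+\big(k(\omega+2\nu_1-k)+\eta\big)\|w\|^2$$
is nonincreasing. Hence
\begin{equation}\label{U0}
[U_0(t,s)z]_t\le C\e^{\nu_1(t-s)}[z]_s,\qquad s\le t\le0.
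\end{equation}

Put $g_0(y)=-\varphi(y)-m^2y$, so that $g_0(0)=g_0'(0)=0$. We have $\Delta g_0(u)=g_0'(u)\Delta u+g_0''(u)|\nabla u|^2$ and $H^2\subset L^\infty\cap W^{1,4}$. For $\|u\|_2,\|\tilde u\|_2\le1$, it follows that
$$\|g_0(u)\|_2\le C\|u\|_2^2,\qquad \|g_0(u)-g_0(\tilde u)\|\le C(\|u\|_2+\|\tilde u\|_2)\|u-\tilde u\|.$$
For $\xi\in\R^n$ consider the equation
\begin{equation}\label{LP}
z(t)=\sum_{j\le n}\xi_j\big(y_j(t),y_j'(t)\big)e_j+\int_{-\infty}^tU_0(t,r)\big(0,g_0(u(r))\big)\,\d r.
\end{equation}
Its first component is a fixed point problem in the set of $u\in C((-\infty,0];L^2)$ with $\|u(t)\|_2\le\delta\e^{\nu t}$. This set is complete for the distance $\sup_t\e^{-\nu t}\|u(t)-\tilde u(t)\|$.

Recall that $2\nu>\nu_1$ and that $U_0$ commutes with $A$. By \eqref{U0}, the first component of the integral has $H^2$ norm at most $C\delta^2\e^{2\nu t}$, and it depends on $u$ with Lipschitz constant $C\delta$. For small $\delta$, and $\xi$ in a sufficiently small ball, there is thus a solution $z_\xi$ of \eqref{LP}. It is Lipschitz in $\xi$, and
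$$\Big[z_\xi(0)-z_{\xi'}(0)-\sum_{j\le n}(\xi_j-\xi_j')\big(1,y_j'(0)\big)e_j\Big]_0\le C\delta|\xi-\xi'|.$$
Hence $\xi\mapsto z_\xi(0)$ is bi-Lipschitz for small $\delta$. Each $z_\xi$ solves \eqref{P} and has bounded energy on $(-\infty,0]$, so $z_\xi(0)\in\A(0)$. By Theorem \ref{th:wp} and invariance, the conclusion holds for every section. \qed

\section{Proof of Theorem \ref{th:sharp}}
Here $c(t)=\e^{\alpha t}$, so signals travel only a finite distance during the whole past. This allows us to place plane waves on the attractor.

\subsection{Localization of plane waves}\label{sec:pw}
Fix a cube $Q$ with closure in $\Omega$. Choose $d>0$ and $\zeta\in C_c^\infty(\Omega)$, equal to $1$ within distance $2d$ of $Q$. Fix $t$ with $\int_{-\infty}^tc\le d$.

Let $\tilde z$ be a complete solution of the equation on $\R^3$ which depends only on time and $x_1$, is periodic in $x_1$, and has bounded energy per period. The family $\{\zeta\tilde z(s)\}$ is pullback-bounded. By finite speed of propagation, $S(t,s)(\zeta\tilde z(s))=\tilde z(t)$ on $Q$ for every $s\le t$. Let $s\to-\infty$. By attraction and compactness, \emph{some point of $\A(t)$ coincides with $\tilde z(t)$ on $Q$}.

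\subsection{A periodic wave and its rate of decay}
On the circle $\R/2\pi\mathbb Z$ consider
$$\ptt\Psi+W\pt\Psi-c^2\partial_{yy}\Psi+\varphi(\Psi)=0.$$
The construction of Subsection \ref{sec:low} applies with $A=-\partial_{yy}$, the norm $\|(1+A)\cdot\|$ on $H^2$, and the single mode $\cos y$. It gives a solution with bounded energy on a half-line $(-\infty,r_0]$, such that $\Psi(r_0)$ is not constant. For the present coefficients, \eqref{norm} and \eqref{dens} hold at all times. So $\Psi$ extends to $\R$ with bounded energy. In particular it is bounded in $H^1\subset L^\infty$ on $[r_0,\infty)$.

Let $w$ be $\Psi$ minus its spatial mean, and put $E=c^2\|\partial_yw\|^2+\|\pt w\|^2$. Then
$$\ptt w+W\pt w-c^2\partial_{yy}w=f,$$
where $f$ is the mean-free part of $-\varphi(\Psi)$. At times $r\ge r_0$ we have $\|f\|\le C\|w\|\le C\e^{-\alpha r}E^{1/2}$. The functional
$$\tilde E=c^2\|\partial_yw\|^2+\|\pt w+kw\|^2+k(W-k)\|w\|^2$$
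is comparable to $E$ there, and $|\tilde E-E|\le C\e^{-\alpha r}\tilde E$. As in \eqref{id},
$$\tilde E'=-(W-\alpha)E+2\int f\,(\pt w+kw)\,\d y.$$
Hence $|\tilde E'+(W-\alpha)\tilde E|\le C\e^{-\alpha r}\tilde E$. Since $\tilde E(r_0)>0$, we conclude that
\begin{equation}\label{rate}
E(r)\asymp\e^{-(W-\alpha)r}=\e^{-2\alpha\sigma_*r},\qquad r\ge r_0.
\end{equation}

\subsection{Rescaling}
For every $N>0$, the function
$$u_N(r,x)=\Psi(r+\alpha^{-1}\log N,\,Nx_1)$$
is a plane wave as in Subsection \ref{sec:pw}. Let $z_N\in\A(t)$ coincide with it on $Q$, and put $F_N=(c\,\partial_{x_1}u_N,\pt u_N)(t)$. On each cube of side $2\pi/N$ parallel to the axes, the mean square deviation of $F_N$ from its average is
$$(2\pi)^{-1}E(t+\alpha^{-1}\log N)\asymp N^{-2\sigma_*}\qquad(N\to\infty).$$
Apply the Poincar\'e inequality of order $\sigma\in(0,1]$ on disjoint such cubes filling at least half of $Q$. This gives
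$$N^{\sigma-\sigma_*}\le C\|F_N\|_{W^{\sigma,2}(Q)}\le C\|z_N\|_{X^\sigma},$$
which proves the first assertion.

Now let $\varphi(y)=-m^2y$ for $|y|\le y_0$, and let $\sigma_*\le1$. Take the solution $Y(r)\cos y$ of the linearized equation provided by \eqref{modes}, and extend it to all times. The proof of \eqref{rate} applies to it, with $f=m^2w$. Thus $|Y|$ and $E$ decay exponentially at both ends of $\R$. For small $\eps>0$, the series
$$\tilde u(r,x)=\eps\sum_{j\ge0}Y(r+j\alpha^{-1}\log2)\cos(2^jx_1)$$
has bounded energy per period and satisfies $|\tilde u|\le y_0$. It therefore solves the nonlinear equation, and some $z\in\A(t)$ coincides with it on $Q$.

By \eqref{rate},
$$\sum_j2^{2j\sigma_*}E(t+j\alpha^{-1}\log2)=\infty.$$
So $(c\,\partial_{x_1}\tilde u,\pt\tilde u)(t)$ does not belong to $W^{\sigma_*,2}$ of the circle. The partial sums of the series are smooth, and its tails have arbitrarily small periods. Hence this pair does not belong to $W^{\sigma_*,2}$ of any interval, and $z\notin X^{\sigma_*}$. \qed

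\begin{remark}\label{rem:unif}
Taking $N=\e^{\alpha(r_0-t)}$ and $\sigma=1$ above gives $[A^{1/2}z_N]_t\ge C^{-1}\e^{-\alpha t}$ as $t\to-\infty$. Thus, however small $\alpha>0$ is, the uniform bound in Theorem \ref{th:reg} can fail without (M3).
\end{remark}

\end{document}
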